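# Renormalization by gravity for an arbitrary charged and spinning source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that gravity renormalizes the mass of a classical source with arbitrary distributions of rest mass, charge, current and momentum. No symmetry is assumed and no negative energy is used. For conformally flat Einstein–Maxwell initial data, the mass of a source contracting to any set of zero capacity has a finite limit, independent of the bare mass and of the regularization. For a ring of radius $a$, charge $e$ and spin $J$ the limit is $\sqrt{e^2+4J^2/3a^2}+O(J^2/a^3)$. On the conformal background of the extreme Kerr–Newman solution, the same mechanism gives exactly the Kerr–Newman mass.

## 1. Introduction

The self-energy of a charge diverges when its size goes to zero, and mass renormalization cancels the divergence against a negative bare mass. Arnowitt, Deser and Misner (ADM) [1] found that gravity can make this subtraction unnecessary. A spherical shell at rest, with bare mass $m_0$, charge $e$ and isotropic radius $\epsilon$, has total mass

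$$m=\sqrt{\epsilon^2+2m_0\epsilon+e^2}-\epsilon ,\tag{1}$$

which tends to $|e|$ as $\epsilon\to0$. We use geometrized Gaussian units.

Burinskii [2] argued that gravity performs the renormalization for any distribution of matter, and also for the Kerr spinning particle. His mass balance concerns Kerr–Schild metrics with one free radial function. The total mass is prescribed, and the interior has negative energy density once the cutoff radius is below $e^2/2m$.

Several special cases are understood. Benjamin and Stavrov Allen [3] proved the ADM vanishing of mass for neutral matter at rest. Meinel and Hütten [4] treated static dust of any shape whose charge density equals its mass density. Extreme black hole limits of particular rotating rings and discs were studied in [5, 6]. For equations such as $-\Delta u=\mu u^{-s}$, finite measures concentrated on sets of zero capacity are known to disappear under approximation [7, 8]. This accounts for the loss of the bare mass. It does not cover the field energy, whose integral diverges.

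In this paper we treat general sources, with the mass as an output of the constraint equations. We bound the mass uniformly in the distribution (Theorem 1) and prove that it has a limit independent of the regularization (Theorem 2). We then evaluate the limit for a spinning ring (Theorem 3) and obtain the extreme Kerr–Newman particle (Theorem 4). To our knowledge, Theorems 1 and 2 are the first such results for sources with arbitrary charge and rotation. The square-root barrier used below extends the extreme Reissner–Nordström barrier used for single punctures in [9, 10].

## 2. Renormalization by gravity

Let $\gamma$ be an asymptotically flat metric on $\mathbb R^3$ with scalar curvature $R\ge0$, $R=O(r^{-4})$, and mass $m_\gamma$. The matter is dust with compactly supported densities of rest mass $\rho\ge0$, charge $\sigma$ and momentum $j$. Let $E,B$ be vector fields and $\Pi$ a symmetric traceless tensor, all $O(r^{-2})$, such that

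$$\operatorname{div}E=4\pi\sigma,\qquad \operatorname{div}B=0,\qquad \operatorname{div}\Pi=8\pi j+2E\times B .\tag{2}$$

All operations refer to $\gamma$, and $\|\cdot\|$ denotes the $L^1$ norm. The bare mass is $\|\rho\|$.

The physical metric is $\psi^4\gamma$, the extrinsic curvature is $\psi^{-2}\Pi$, and the physical fields are $\psi^{-6}E$ and $\psi^{-6}B$. The Einstein–Maxwell constraints then reduce to

$$-8\Delta\psi+R\psi=F(x,\psi),\qquad \psi\to1\ \text{at infinity},\tag{3}$$

$$F=\frac{|\Pi|^2}{\psi^7}+\frac{2(|E|^2+|B|^2)}{\psi^3}+\frac{16\pi}{\psi}\sqrt{\rho^2+\psi^{-4}|j|^2}.$$

The physical energy density of the dust is $\psi^{-6}\sqrt{\rho^2+\psi^{-4}|j|^2}$. It is at least the momentum density $\psi^{-8}|j|$, so the dominant energy condition holds.

Since $F$ is non-increasing in $\psi$, the maximum principle gives uniqueness and comparison with supersolutions. The solution $\psi_0$ for $F=0$ is a positive subsolution, and the solution with right-hand side $F(x,\psi_0)$ is a supersolution. Hence a positive solution exists. The ADM energy $m$, which we call the mass, is read from

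$$\psi=1+\frac{m-m_\gamma}{2r}+o(1/r).$$

By a *bag* we mean a compact region $K$ with smooth boundary. Let $u_K$ equal 1 on $K$, be harmonic outside, and vanish at infinity. Then $-\Delta u_K=4\pi\mu_K$, where $\mu_K$ is a positive measure on $\partial K$ whose total mass is the capacity $\operatorname{cap}K$.

If $V$ is the potential of a measure $\nu\ge0$, so that $-\Delta V=4\pi\nu$, then $\int V\,d\mu_K=\int u_K\,d\nu\le\|\nu\|$. The Cauchy–Schwarz inequality gives

$$\int\sqrt V\,d\mu_K\le\sqrt{\|\nu\|\operatorname{cap}K}.\tag{4}$$

**Lemma.** *Let $\psi,\psi'$ be positive solutions of (3) outside a bag $K$, with right-hand sides $F,F'$ that are non-increasing in $\psi$ and $O(r^{-4})$. Put $\xi=|F(x,\psi')-F'(x,\psi')|$. Then*

$$|m-m'|\le 2\int|\psi-\psi'|\,d\mu_K+\frac1{16\pi}\int_{\mathbb R^3\setminus K}\xi .\tag{5}$$

*Proof.* Let $z$ solve $-8\Delta z=\xi$ outside $K$, with $z=|\psi-\psi'|$ on $\partial K$ and $z\to0$ at infinity. Wherever $\psi\neq\psi'$, monotonicity of $F$ and $R\ge0$ give $-8\Delta|\psi-\psi'|\le\xi$. Hence $|\psi-\psi'|\le z$.

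Write $z=z_\infty/r+o(1/r)$, so that $|m-m'|\le2z_\infty$. Green's identity for $z$ and $1-u_K$ gives

$$z_\infty=\int z\,d\mu_K+\frac1{32\pi}\int(1-u_K)\,\xi .$$

Thus $2z_\infty$ is at most the right-hand side of (5). ∎

Formulas (4) and (5) contain the mechanism. If $\psi$ grows only as the square root of a potential, the contents of a bag of small capacity have little effect on the mass.

## 3. Structure of the field of an arbitrary source

In Sections 3–5 the metric $\gamma$ is flat, as in [1]. Then $\psi\ge1$ and $m=\frac1{16\pi}\int F$. The letter $C$ denotes absolute constants, and

$$Gf(x)=\int\frac{f(y)}{|x-y|}\,dy,\qquad \mathcal R_{bc}=\partial_b\partial_c\Delta^{-1}.$$

A *source* is any set of smooth, compactly supported densities $(\rho,\sigma,I,p)$ with $\rho\ge0$ and $\operatorname{div}I=0$. Here $I$ is the current generating the magnetic field, and $p$ is the canonical momentum. Put

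$$\Phi=G\sigma,\quad E=-\nabla\Phi,\quad A=GI,\quad B=\operatorname{curl}A,$$

$$W=-2Gp,\qquad f=A\cdot E,\qquad j=p-\sigma A .$$

We take $\Pi=\Pi^p+\Pi^{em}$, where

$$\Pi^p_{bc}=\partial_bW_c+\partial_cW_b-\tfrac12(\delta_{bc}+\mathcal R_{bc})\operatorname{div}W,$$

$$\Pi^{em}_{bc}=-2(E_bA_c+A_bE_c)+(\delta_{bc}+\mathcal R_{bc})f .$$

Both tensors are traceless. The first is the Bowen–York solution [11] of $\operatorname{div}\Pi^p=8\pi p$. Since $\operatorname{div}A=0$ and $\operatorname{curl}E=0$,

$$\operatorname{div}(E\otimes A+A\otimes E)=4\pi\sigma A-E\times B+\nabla f ,$$

and (2) follows. Also $\Pi^{em}=O(r^{-4}\log r)$, so the total momentum is $\int p$ and the spin is $J=\int x\times p$.

Define the *strength* of the source by

$$N=\|\rho\|+\|\sigma\|+\|I\|+\|p\| .\tag{6}$$

If $\int p=0$ and $p$ is supported in a ball of radius $\epsilon$, we allow the last term to be replaced by $\sqrt{\epsilon\|p\|}$. This second form is needed for a spinning point, where $\|p\|\sim|J|/\epsilon$. The strength does not control the flat-space self-energy, since the source may contain arbitrarily small clumps of either sign of charge.

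**Theorem 1.** *For every source there is a density $\nu\ge0$ with $\|\nu\|\le CN$ such that*

$$1\le\psi\le1+C\big(\sqrt{1+G\nu}-1\big).\tag{7}$$

*Consequently, for every bag $K$,*

$$m\le CN,\qquad \int(\psi-1)\,d\mu_K\le C\sqrt{N\operatorname{cap}K}.\tag{8}$$

*Proof.* The bounds (8) follow from (7) and (4). We prove (7), starting with the first form of $N$.

i) *The barrier.* Let $\nu_l$ run over $\rho$ and the positive and negative parts of $\sigma$ and of the Cartesian components of $I$ and $p$. There are fifteen such functions. Set

$$\nu=\sum\nu_l,\quad V_l=G\nu_l,\quad V=G\nu,\quad U=\sqrt{1+V},$$

$$S=\sum|\nabla V_l|^2,\qquad Y=\sum\big(\sqrt{1+V_l}-1\big).$$

Then $U-1\le Y\le C(U-1)$. Differentiating, and using $V_l\le V$, we obtain

$$-\Delta Y\ge\frac{2\pi\nu}{U}+\frac{S}{4U^3},\qquad\text{hence}\qquad G\Big[\frac\nu U+\frac S{U^3}\Big]\le CY .\tag{9}$$

It suffices to prove

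$$G[F(\cdot,U)]\le CY .\tag{10}$$

Indeed, $w=1+Y+\frac1{32\pi}G[F(\cdot,U)]$ satisfies $w\ge U$ and $-8\Delta w\ge F(\cdot,U)\ge F(\cdot,w)$. Thus $\psi\le w$, and (10) gives (7).

ii) *Local terms.* By construction,

$$|E|^2+|B|^2+|\nabla W|^2\le CS,\qquad |A|\le V\le U^2,\qquad |j|\le U^2\nu .$$

Therefore

$$F(\cdot,U)\le C\Big(\frac\nu U+\frac S{U^3}+\frac{|\mathcal R\operatorname{div}W|^2}{U^3}+\frac{|\mathcal Rf|^2}{U^7}\Big).$$

Fix $x$ and put $\omega_s(y)=|x-y|^{-1}U(y)^{-s}$. By (9), it remains to show

$$\int|\mathcal R\operatorname{div}W|^2\omega_3+\int|\mathcal Rf|^2\omega_7\le C\int S\,\omega_3 .\tag{11}$$

iii) *Nonlocal terms.* We use three standard facts about the Muckenhoupt classes $\mathcal A_q$, $1<q<\infty$. In each, the bound depends on the weight only through its $\mathcal A_q$ constant.

(a) The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^q(\omega)$ for $\omega\in\mathcal A_q$ [12].

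(b) $\mathcal R$ is bounded on $L^2(\omega)$ for $\omega\in\mathcal A_2$ [12].

(c) For $\omega$ in any class $\mathcal A_q$, $\mathcal R$ maps the weighted Hardy space $H^2(\omega)$ to $L^2(\omega)$ [13]. Explicitly, $\int|\mathcal Rf|^2\omega\le C\int(f^*)^2\omega$. Here $f^*=\sup_{t>0}|\eta_t*f|$, and $\eta_t$ is a standard mollifier of radius $t$.

The weak Harnack inequality [14, Theorem 8.18] says that a positive superharmonic function $u$ on $\mathbb R^3$ satisfies

$$\langle u^s\rangle^{1/s}\le C_s\inf u,\qquad 1\le s<3,\tag{12}$$

where the average and the infimum are over any ball. Thus $|x-y|^{-1}$, $(1+V)^{9/4}$ and $(1+V)^{7/4}$ belong to $\mathcal A_1$ with absolute constants. Now $w_1w_2^{1-q}\in\mathcal A_q$ whenever $w_1,w_2\in\mathcal A_1$. Hence

$$\omega_3\in\mathcal A_{5/3}\subset\mathcal A_2,\qquad \omega_7\in\mathcal A_3,$$

uniformly in $x$ and in the source. Fact (b) bounds the first term in (11).

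For the second term we use the div–curl argument of Coifman, Lions, Meyer and Semmes [15]. With averages over the ball of radius $t$ about $y$, we have $f=-\operatorname{div}\big((\Phi-\langle\Phi\rangle)A\big)$. Integration by parts, the Sobolev–Poincaré inequality and (12) give

$$|\eta_t*f(y)|\le\frac Ct\big\langle|\Phi-\langle\Phi\rangle|^2\big\rangle^{1/2}\langle V^2\rangle^{1/2}\le C\big\langle|E|^{6/5}\big\rangle^{5/6}V(y).$$

Since $V^2\omega_7\le\omega_3$, facts (c) and (a) yield

$$\int|\mathcal Rf|^2\omega_7\le C\int\big(\mathcal M(|E|^{6/5})\big)^{5/3}\omega_3\le C\int|E|^2\omega_3 .$$

This proves (11).

iv) *The second form of $N$.* Centre the ball at the origin, and put $\ell=\sqrt{\epsilon\|p\|}>0$ and $\tilde p=\epsilon p/\ell$. Then $\|\tilde p\|=\ell$. In the list $\nu_l$, use $\tilde p$ in place of $p$, and add a radial density $\nu_0\ge0$ of mass $\ell$ supported in the ball.

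For $r\le2\epsilon$ we have $U^2\ge\ell/3\epsilon$, and hence

$$|p|\le3U^2|\tilde p|,\qquad |\Pi^p|^2\omega_7\le9|\Pi^{\tilde p}|^2\omega_3 .$$

Steps ii) and iii), applied to $\tilde p$, bound these contributions.

For $r\ge2\epsilon$, note that $\Pi^p$ is the convolution of $p$ with a kernel homogeneous of degree $-2$. As $\int p=0$,

$$|\Pi^p|\le C\epsilon\|p\|r^{-3}=CV_0|\nabla V_0|\le CU^2\sqrt S .$$

So (10) holds again. ∎

## 4. Removal of the regularization

Let $Z$ be a compact set of zero capacity. Examples are a point, a ring, or any finite union of smooth curves. Consider sources supported in bags $K_n$ that contract to $Z$, in the sense that each neighbourhood of $Z$ contains $K_n$ for all large $n$. Then $\operatorname{cap}K_n\to0$.

**Theorem 2.** *Suppose that $\sigma_n,I_n,p_n$ converge as distributions to $\sigma,I,p$, that $N_n-\|\rho_n\|\le\bar N$, and that*

$$\|\rho_n\|\operatorname{cap}K_n\to0 .\tag{13}$$

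*Then the masses $m_n$ converge to a limit $m_*\le C\bar N$, and the initial data converge smoothly on compact subsets of $\mathbb R^3\setminus Z$. Both limits depend only on $(\sigma,I,p)$.*

*Proof.* First compare the $n$-th source with the one obtained by setting $\rho_n=0$. Their equations agree outside $K_n$. By (5) and (8), their masses differ by at most $C\sqrt{N_n\operatorname{cap}K_n}$, which tends to zero. We may therefore take $\rho_n=0$.

The fields $E_n,B_n,A_n,\Pi^p_n$ are convolutions of the sources with kernels smooth away from the origin. They converge smoothly off $Z$ and are $O(r^{-2})$ at infinity, uniformly in $n$.

The potentials $\Phi_n$ and $A_n$ are bounded in $W^{1,s}_{\rm loc}$ for $s<3/2$, so they converge in $L^2_{\rm loc}$. Thus $\Phi_nA_n$ converges in $L^1_{\rm loc}$, as well as smoothly off $Z$. It is uniformly $O(r^{-3})$, with the corresponding decay of derivatives. It follows that $\mathcal Rf_n=-\mathcal R\operatorname{div}(\Phi_nA_n)$ also converges smoothly off $Z$ and is uniformly $O(r^{-2})$.

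Now fix a bag $K$ containing $Z$ in its interior, and apply (5) to $\psi_n$ and $\psi_{n'}$. Since $\psi_{n'}\ge1$, the integral of $\xi$ tends to zero by dominated convergence. By (8),

$$\limsup_{n,n'\to\infty}|m_n-m_{n'}|\le C\sqrt{\bar N\operatorname{cap}K}.$$

We can make $\operatorname{cap}K$ arbitrarily small, so $m_n$ converges. Theorem 1 gives $m_*\le C\bar N$.

In both comparisons the Lemma also gives $|\psi-\psi'|\le z$, with $z\ge0$ superharmonic and $z_\infty$ small. The minimum of $z$ on a large sphere of radius $r_0$ is at most $z_\infty/r_0$. The complement of $Z$ is connected. The local weak Harnack inequality along a chain of balls therefore makes $z$ small in $L^1$ on any fixed compact set disjoint from $Z$.

So $\psi_n$ converges in $L^1_{\rm loc}(\mathbb R^3\setminus Z)$. As $\Delta\psi_n$ is locally bounded there, elliptic estimates give smooth convergence. Finally, interlacing two sequences with the same $(\sigma,I,p)$ shows that their limits agree. ∎

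The bare mass may diverge in Theorem 2, and condition (13) is sharp. For the ADM shell the capacity is $\epsilon$. If $m_0\epsilon\to c>0$, then (1) gives $m^2\to e^2+2c$.

Zero capacity is also necessary. If $\operatorname{cap}Z>0$, let $\rho_n$ be mollifications of the equilibrium measure of $Z$, with no other sources. Then $\psi_n\le3/2$, so $m_n=\int\rho_n/\psi_n\ge\frac23\operatorname{cap}Z$, whereas $\rho_n=0$ gives zero mass.

## 5. Passage to the rotating point and ring

We begin without rotation. Let $I=p=0$, and let $\sigma\ge0$ be any measure on $Z$ with total charge $e$. The Majumdar–Papapetrou factor $\psi'=\sqrt{1+G\sigma}$ solves (3) off $Z$. Apply (5) to $\psi_n$ and $\psi'$, let $n\to\infty$, and then let $\operatorname{cap}K\to0$, using (4) and (8). The result is

$$m_*=e,\tag{14}$$

whatever the shape of $Z$. Adding $I$ and $p$ increases $F$, so in general $m_*\ge e$ when $\sigma\ge0$.

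Next let the sources lie in balls of radii $\epsilon_n\to0$ about the origin. Suppose that $\operatorname{div}p_n=0$, that $\epsilon_n\|p_n\|$, $\|\sigma_n\|$ and $\|I_n\|$ are bounded, and that $\epsilon_n\|\rho_n\|\to0$. Let the charge and spin tend to $e$ and $J$.

The divergence conditions imply that $\int I_n$, $\int p_n$ and the symmetric first moments of $p_n$ vanish. Taylor expansion of a test function then gives

$$\sigma=e\delta,\qquad I=0,\qquad p=-\tfrac12J\times\nabla\delta .$$

Theorem 2 applies with the second form of $N$. The limit solves

$$-\Delta\psi=\frac{e^2}{4r^4\psi^3}+\frac{9J^2\sin^2\theta}{4r^6\psi^7},$$

and $\psi=O(r^{-1/2})$ at the origin by (7). The Lemma, applied to small balls, shows that only one solution has this growth. Thus **the renormalized mass of a spinning point depends only on $e$ and $|J|$.** For $e=0$ the limit is the extreme Bowen–York geometry [9, 10], obtained here from regular matter of any shape.

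The source of the Kerr geometry is a ring [2], and Theorem 2 covers rings as well. Let $\lambda$ be the uniform unit measure on a circle of radius $a$, and let $\hat\varphi$ be the unit azimuthal vector.

**Theorem 3.** *For $\sigma=e\lambda$, $p=(J/a)\hat\varphi\,\lambda$ and $I=0$,*

$$\left|\,m_*-\sqrt{e^2+\frac{4J^2}{3a^2}}\,\right|\le C\,\frac{J^2}{a^3}.\tag{15}$$

*Proof.* Put $P=J/a$, $M=\sqrt{e^2+4P^2/3}$ and $V=G\lambda$. Define $h$ on $[0,\infty)$ by

$$\dot h=\sqrt{\frac{e^2}{4h^2}+\frac{P^2}{3h^6}},\qquad h(0)=1 .$$

Then $\ddot h=-\frac14e^2h^{-3}-P^2h^{-7}$. Off the ring, $\psi'=h(V)$ therefore satisfies

$$-8\Delta\psi'=\frac{2|E|^2}{\psi'^3}+\frac{8P^2|\nabla V|^2}{\psi'^7}.$$

Its mass is $2\dot h(0)=M$. Also $2h\dot h\le M$, so $\psi'-1\le\sqrt{MV}$. The argument used for (14) gives

$$|m_*-M|\le\frac1{16\pi}\int\Big|\,|\Pi|^2-8P^2|\nabla V|^2\Big| .\tag{16}$$

In cylindrical coordinates with radius $\varpi$ we have $W=-2Pv\,\hat\varphi$, where

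$$v(x)=\int\frac{\cos(\varphi_y-\varphi_x)}{|x-y|}\,d\lambda(y).$$

Since $\operatorname{div}W=0$,

$$|\Pi|^2=8P^2\Big|\nabla v-\frac v\varpi\nabla\varpi\Big|^2 .$$

Take $a=1$, and let $s$ be the distance to the ring. Near the ring, $|\nabla V|=O(1/s)$ and $v=O(|\log s|)$. The inequality $|x-y|^2\ge2\varpi\big(1-\cos(\varphi_y-\varphi_x)\big)$ gives $|\nabla(V-v)|\le1/2\varpi$.

The integrand in (16) is thus $O(P^2|\log s|/s)$ near the ring, which is integrable. It is locally bounded elsewhere and is $O(P^2r^{-4})$ at infinity. By scaling, the integral for general $a$ is $CP^2/a$. ∎

For $e=0$ and $a^2\gg|J|$, formula (15) gives $a\simeq\frac2{\sqrt3}|J|/m_*$. Apart from the numerical factor, this is the Kerr relation $a=J/m$. The ratio $|J|/m_*^2$ can be arbitrarily large, although the ring is a limit of regular sources of positive energy.

## 6. Regularization of the Kerr–Newman source

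To obtain the Kerr–Newman field itself we change the background. Take the extreme solution with $e\ne0$, and use units in which its mass $m_{KN}$ is 1. Then $a^2+e^2=1$ and $J=a$. With $r=1+\exp(-\tau)$, its Boyer–Lindquist slice has metric

$$\gamma_0=\exp(2\alpha)(d\tau^2+d\theta^2)+\exp(2\beta)\sin^2\theta\,d\varphi^2,\tag{17}$$

$$\exp(2\alpha)=r^2+a^2\cos^2\theta,\qquad \exp(2\alpha+2\beta)=(r^2+a^2)^2-a^2(r-1)^2\sin^2\theta .$$

The slice is maximal, and $\tau\to\infty$ is an infinite throat.

A *regularization at depth $T\ge1$* is any set of smooth data $(\gamma,\Pi,E,B,\rho)$ on $\mathbb R^3$, as in Section 2, with two properties:

i) The data are those of Kerr–Newman for $\tau<T$, and the rest of the space is a bag $K_T$.

ii) $|\Pi|^2+2(|E|^2+|B|^2)\le\Lambda R$ everywhere, for some $\Lambda\ge1$.

The distribution of rest mass in the bag is unrestricted. We solve (3) for these data and put $N=\|\rho\|+\|j\|$.

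**Theorem 4.** *Every such regularization satisfies*

$$|m-m_{KN}|\le C\Big(\frac{\Lambda^{1/4}}T+\sqrt{\frac NT}\Big).\tag{18}$$

*Regularizations with $\Lambda$ and $\|j\|$ bounded independently of $T$ exist for every $T\ge1$.*

*Proof.* Let $V$ be the potential of $\rho+|j|$ in the metric $\gamma$, and set $w=\Lambda^{1/4}+\sqrt{1+V}-1$. Then

$$Rw\ge\frac{\Lambda R}{w^3},\qquad -8\Delta w\ge\frac{16\pi(\rho+|j|)}{w}.$$

As $w\ge1$, it is a supersolution of (3). Hence $|\psi-1|\le w\le\Lambda^{1/4}+\sqrt V$.

Outside the bag, $\psi'=1$ solves the same equation. By (4) and (5),

$$|m-m_{KN}|\le2\Lambda^{1/4}\operatorname{cap}K_T+2\sqrt{N\operatorname{cap}K_T}.$$

In Dirichlet's principle, use the test function equal to $\tau/T$ for $0\le\tau\le T$ and to zero for $\tau\le0$. It gives $\operatorname{cap}K_T\le T^{-1}\sup_{\tau\ge0}\exp\beta$, which proves (18).

For existence, note that a metric of the form (17) has $R=2\exp(-2\alpha)\,Q[\alpha,\beta]$, where

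$$Q=1-(\partial_\tau^2+\partial_\theta^2)(\alpha+\beta)-2\cot\theta\,\partial_\theta\beta-(\partial_\tau\beta)^2-(\partial_\theta\beta)^2 .$$

For Kerr–Newman, $R\ge2(|E|^2+|B|^2)\ge2e^2\exp(-4\alpha)$. Hence $Q\ge e^2/5$ for $\tau\ge0$. In this region $R$, the fields, the magnetic vector potential, and $\alpha,\beta$ with their derivatives are bounded.

On $T\le\tau\le T+1$, keep the metric and smoothly cut off $\Pi$, $E$ and the magnetic vector potential. Define $\sigma$ and $j$ by (2). All these quantities are bounded uniformly in $T$, the volume of the layer is bounded, and $R$ is bounded below. This gives uniform bounds on $\Lambda$ and $\|j\|$.

On $T+1\le\tau\le T+1+L$, replace $(\alpha,\beta)$ by $(\chi\alpha,\chi\beta)$. Here $\chi(\tau)$ falls smoothly from 1 to 0, with first and second derivatives $O(1/L)$. Regularity on the axis is preserved. Since $Q$ is concave,

$$Q[\chi\alpha,\chi\beta]\ge\chi\,Q[\alpha,\beta]+1-\chi-O(1/L)>0$$

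for a large $L$ independent of $T$. The metric now ends in a round cylinder, which we close by a smoothed hemisphere with $R>0$. ∎

For these regularizations and any bare mass $\|\rho\|=o(T)$, the mass tends to $m_{KN}$. In general units,

$$m^2\to\tfrac12\big(e^2+\sqrt{e^4+4J^2}\big).$$

The function $z$ of the Lemma is harmonic here, so Harnack's inequality gives $\psi\to1$ locally uniformly. The limiting geometry is therefore exactly that of Kerr–Newman. The conformal factor does not alter the charge, the spin or the magnetic moment, so for $J\ne0$ the gyromagnetic ratio tends to 2.

## 7. Nonstationarity and the electron

Like the ADM formula, these results concern initial data. Unlike the bags of [2], the regularized sources need not be in equilibrium, and we make no claim about their evolution. Contraction is measured in the background metric $\gamma$, and the value of the limit depends on the conformal class chosen.

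There is also a physical limitation. Theorem 3 allows $|J|\gg m^2$, as required for an electron. However, a charge of one sign contracted to a set of zero capacity has $m_*\ge|e|$ by Section 5. The limits constructed here therefore do not reach the electron's ratio $|e|/m\sim10^{21}$.
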